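# The exact variance rate for time averages of small noise diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis and Wu proved a lower bound for the exponential decay rate of the variance of time averages of a metastable diffusion, and conjectured that it is sharp. We disprove the conjecture and find the true rate. It depends on the dynamics only through the rate function of the invariant measure. We need no assumption on the limit sets of the drift, and for the stationary process we cover every exponential time scale. The rate formula holds unless an explicit resonance occurs. At resonance a rate need not exist, but we still determine the variance up to subexponential factors. The main tool is a sector condition, valid for every bounded drift, whose constant is polynomial in the inverse noise strength.

## 1. The problem and previous results

Let $dX_t=b(X_t)\,dt+\sqrt\varepsilon\,\sigma(X_t)\,dB_t$ be a nondegenerate diffusion on a compact connected manifold $M$. For a continuous $f$ and a nonempty compact set $A$, put
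$$g=e^{-f/\varepsilon}1_A. \tag{1}$$
The variance per unit time under an initial law $\nu$ is
$$v_T^\nu(g)=\frac1T\operatorname{Var}_\nu\int_0^Tg(X_t)\,dt .$$
We call $A$ *regular* if it is the closure of its interior.

The best previous result we know on the small noise behaviour of $v_T^\nu(g)$ is that of Dupuis and Wu [DW]. They assume that:

- $b$ and $\sigma$ are $C^1$;
- the $\omega$-limit set of $b$ consists of finitely many equilibria $O_1,\dots,O_l$, and the stable ones are hyperbolic;
- the invariant mass near each $O_j$ with $j\ne1$ is exponentially small.

Let $V$ be the quasipotential and $V_{ij}=V(O_i,O_j)$. For nonempty $I\subset\{1,\dots,l\}$, an $I$-graph consists of one arrow out of each $i\notin I$ and has no cycles. Let $W_I$ be the least total $V$-cost of an $I$-graph. Put
$$U_j=W_{\{j\}}-W_{\{1\}},\qquad D_j=W_{\{1\}}-W_{\{1,j\}},\qquad U(x)=\min_j\,[U_j+V(O_j,x)],$$
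$$\alpha=\min_A(f+U),\qquad h_1=\min_{j\ne1}V_{1j},\qquad w=\max_{j\neq1}D_j,$$
$$R'=\min\Big\{\min_A(2f+U),\ \min_{j\ne1}\big(2\min_A[f+V(O_j,\cdot)]+U_j-D_j\big)\Big\},$$
$$R''=\min\Big\{2\min_A[f+V(O_1,\cdot)]-h_1,\ 2\alpha-w\Big\}.$$
Take $T=e^{c/\varepsilon}$ with $c>h_1\vee w$. Their variance theorem [DW, Theorem 4.5] states that for $\eta>0$, small $\delta$, and a particular law $\lambda^\varepsilon$ on $\partial B(O_1,\delta)$,
$$\liminf_{\varepsilon\to0}-\varepsilon\log v_T^{\lambda^\varepsilon}(g)\ge\min(R',R'')-\eta. \tag{2}$$
In their notation, $R''$ collects $R_1^{(2)}$ and the terms $R_j^{(3)}$; the latter are redundant when $h_1>w$. Their Conjecture 4.11 says that for regular $A$ the left side of (2) is at most $\min(R',R'')+\eta$. They sketch a proof for certain observables of a one-dimensional double well. They also prove that the bias decays at rate at least $\alpha+c-(h_1\vee w)-\eta$ [DW, Theorem 4.3].

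Related work gives variational formulas and worst-case bounds for the variance at fixed noise [HMW, X], variance reduction by irreversible drifts [RS, DLP], and small noise expansions of the Donsker–Varadhan functional [LLM, KS]. These results do not identify the rate in (2).

We show that the true rate, away from resonance, is
$$\min\Big\{R',\ 2\alpha-\max_{j\neq1}(D_j-U_j)^+\Big\},$$
for every $c>w$ and with no error $\eta$. This is a special case of the results below, which need none of the three listed assumptions.

## 2. Setting and results

As in [FW, Chapter 6], whose framework [DW] adopt, we take $M$ to be a compact connected smooth Riemannian manifold without boundary. Let $d=\dim M$. The generator is
$$L\phi=\tfrac\varepsilon2\operatorname{div}(a\nabla\phi)+b\cdot\nabla\phi,\qquad \Lambda^{-1}\le a\le\Lambda,\quad |b|\le\Lambda. \tag{3}$$
Here $a$ is symmetric, and $a,b$ are measurable and may depend on $\varepsilon$. The diffusions of Section 1 have this form, with $b$ changed by $O(\varepsilon)$. Throughout, $\varepsilon$ is small, and constants $C$ depend only on $M$ and $\Lambda$.

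We use the following classical facts [A, AS, GT]. Let $\mathcal H=W^{1,2}(M)$. The operator $L$, defined weakly on $\mathcal H$, generates a diffusion with semigroup $P_t$. Its invariant law is $\mu=\rho\,dx$, where $\rho\in\mathcal H$ is continuous and positive, and
$$\int\xi\cdot\nabla\phi\,d\mu=0\quad(\phi\in\mathcal H),\qquad \xi:=b-\tfrac\varepsilon2a\nabla\log\rho. \tag{4}$$
After space and time are rescaled by $\varepsilon$, the equations are uniformly elliptic or parabolic with bounded coefficients. The elliptic Harnack inequality [GT, Theorem 8.20] therefore gives
$$\rho(x)\le C\rho(y)\quad\text{if }\operatorname{dist}(x,y)\le\varepsilon. \tag{5}$$
The parabolic Harnack inequality [AS] gives
$$z(t,x)\le C\inf_{B(x,\varepsilon/2)}z(t+\varepsilon,\cdot) \tag{6}$$
for nonnegative weak solutions of $\partial_tz=Lz$ in $(t-\varepsilon,t+2\varepsilon)\times B(x,\varepsilon)$.

Norms and inner products are those of $L^2(\mu)$. Write $v_T=v_T^\mu$, $m=\mu(g)$, $h=g-m$, and
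$$\mathcal E(\phi)=\frac\varepsilon2\int a\nabla\phi\cdot\nabla\phi\,d\mu,\qquad \mathcal E_T(\phi)=\mathcal E(\phi)+\frac{\|\phi\|^2}T,\qquad q_T=\sup_{0\neq\phi\in\mathcal H}\frac{\langle h,\phi\rangle^2}{\mathcal E_T(\phi)}.$$

**Theorem 1.** For every $g\in L^2(\mu)$ and $T>0$,
$$C^{-1}\varepsilon^{2d}\,q_T\le v_T(g)\le6\,q_T.$$

The upper bound is of a standard type [KLO]; the new part is the lower bound. It shows that two diffusions (3) with the same invariant law have the same variances up to a factor $C\varepsilon^{-2d}$.

### The landscape

By (5), $U_\varepsilon=-\varepsilon\log\rho$ satisfies $|U_\varepsilon(x)-U_\varepsilon(y)|\le C(\varepsilon+\operatorname{dist}(x,y))$. Also $\int\rho\,dx=1$. So every sequence $\varepsilon\to0$ has a subsequence along which
$$U_\varepsilon\to U\ \text{uniformly, with $U$ Lipschitz and }\min U=0. \tag{7}$$
From now on, limits are taken along any family satisfying (7).

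Under the Freidlin–Wentzell hypotheses, which allow limit cycles, no subsequence is needed. Indeed, [FW, Chapter 6, Theorem 4.3] gives the exponential rates of $\mu$ on small balls, and these identify every limit. In the setting of [DW], the limit is the function $U$ of Section 1.

We write $X\lesssim Y$ if $X\le e^{o(1/\varepsilon)}Y$, and $X\approx Y$ if also $Y\lesssim X$. The error may depend on fixed data such as $f$ and $A$. Powers of $\varepsilon$ are absorbed, and $\rho\approx e^{-U/\varepsilon}$ uniformly.

A *well* is a pair $(G,s)$, where $G$ is a connected component of $\{U<s\}$. Put $u_G=\min_GU$. This minimum is attained because $U=s$ on $\partial G$. Define
$$\Sigma_T(g)=\|h\|^2+\sup_{(G,s)}\frac{\mu(h1_G)^2}{e^{-s/\varepsilon}+\mu(G)/T}.$$

**Theorem 2.** Uniformly in $T\ge1$ and $g\in L^2(\mu)$, we have $v_T(g)+\|h\|^2\approx\Sigma_T(g)$. If $g$ is given by (1) with $A$ regular, then $v_T(g)\approx\Sigma_T(g)$ uniformly in $T\geq1$.

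To turn this into a rate, fix a zero $o$ of $U$. Let $H(x,y)$ be the infimum of $\max_\gamma U$ over paths $\gamma$ from $x$ to $y$. The function $H$ is continuous and symmetric, and $H(x,z)\le H(x,y)\vee H(y,z)$. Put
$$H(x)=H(o,x),\qquad w=\max_x\,[H(x)-U(x)],$$
and, for $c\ge0$,
$$H_c(x)=\min\Big\{H(x),\ \min_y\big[H(x,y)\vee(U(y)+c)\big]\Big\}.$$
Then $U\le H_c\le U+c$, $H_c(o)=0$, and $H_c(x)\le H(x,y)\vee H_c(y)$.

If $s=H_c(x)>U(x)$, the last inequality shows that $H_c\equiv s$ on the well $(G,s)$ containing $x$. We call such a well a *lake*. Lakes are disjoint, do not contain $o$, and satisfy $s\le u_G+c$. One may picture $H_c$ as the highest water surface over $U$ when there is a drain at $o$ and no lake may be deeper than $c$.

Let $f_A=f$ on $A$ and $f_A=+\infty$ elsewhere. Put $\alpha=\min_M(f_A+U)$, $\alpha_G=\inf_G(f_A+U)$, and
$$R_c=\min\Big\{\min_A\,(2f+2U-H_c),\ \ 2\alpha+\min_M\,(2U-H_c)\Big\}. \tag{8}$$
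For $c\ge w$ we have $H_c=H$, since $H(x)\le H(x,y)\vee(U(y)+w)$. In that case we write $R$ for $R_c$.

We call $(f,A)$ *nonresonant* if $A$ is regular and both of the following hold:

- **(N1)** No zero of $U$ has a neighbourhood on which $f_A\equiv\alpha$.
- **(N2)** $\alpha_G\ne\alpha+u_G$ for every lake $(G,s)$.

Condition (N2) says that the mean of $g$ over a lake has a different exponential order from its global mean.

**Theorem 3.** Let $g$ be given by (1), and let $T=e^{c/\varepsilon}$ with $c\ge0$.

(a) $\liminf-\varepsilon\log v_T(g)\ge R_c$.

(b) If $(f,A)$ is nonresonant, then $\lim-\varepsilon\log v_T(g)=R_c$.

(c) If $U$ has only one zero and $A$ is regular, then $(f,A)$ is nonresonant for a residual set of $f\in C(M)$.

**Theorem 4.** Let $g$ be given by (1), and let $T=e^{c/\varepsilon}$ with $c>w$. Let $\nu=\nu_\varepsilon$ be any laws supported in $\{U\le r\}$, where $r<c-w$.

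(a) Theorem 3(a) and (b) hold for $v_T^\nu(g)$. For every regular $A$, $v_T^\nu(g)=(1+o(1))\,v_T(g)$.

(b) $\big|E_\nu\frac1T\int_0^Tg(X_t)\,dt-m\big|\lesssim e^{-(\alpha+c-w-r)/\varepsilon}$.

**Corollary 5.** Under the assumptions of [DW], the two definitions of $w$ agree, and
$$R=\min\{R',\,2\alpha-w'\},\qquad w'=\max_{j\ne1}(D_j-U_j)^+.$$
Moreover $R\ge\min(R',R'')$, with strict inequality exactly when $R''<R'$. Hence the Dupuis–Wu conjecture is false whenever $R''<R'$, and true for every other nonresonant pair.

Theorem 4 applies to $\lambda^\varepsilon$, with $r\to0$ as $\delta\to0$. Thus it also replaces $h_1\vee w$ by $w$ in their bias bound. Section 8 shows that their conjecture fails for their own Example 5.2, and that (N2) cannot be dropped.

## 3. The sector condition and proof of Theorem 1

The first lemma is the cycle decomposition argument for finite Markov chains; see [KLO] and [LX, Section 4].

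**Lemma 6.** Let $\kappa_{ij}\ge0$, $1\le i,j\le N$, satisfy $\sum_j\kappa_{ij}=\sum_j\kappa_{ji}$ for all $i$. Then
$$\Big|\sum_{i,j}\kappa_{ij}\phi_i(u_j-u_i)\Big|\le N\Big(\sum_{i,j}\kappa_{ij}(\phi_i-\phi_j)^2\Big)^{1/2}\Big(\sum_{i,j}\kappa_{ij}(u_i-u_j)^2\Big)^{1/2}.$$

*Proof.* A nonzero balanced flow contains a simple directed cycle. Subtracting the largest possible multiple of this cycle removes an edge. So $\kappa$ is a positive combination of simple cycles.

On one cycle, the left side is unchanged if we subtract from $\phi$ its value at one vertex. It is therefore at most $(\sum|\Delta\phi|)(\sum|\Delta u|)$, where $\Delta$ denotes increments along the cycle. This is at most $N(\sum|\Delta\phi|^2)^{1/2}(\sum|\Delta u|^2)^{1/2}$. Sum over the cycles and apply Cauchy–Schwarz. ∎

**Discretization.** Let $x_1,\dots,x_N$ be a maximal $\varepsilon$-separated set, so that $N\le C\varepsilon^{-d}$. Put $B_i=B(x_i,2\varepsilon)$ and $\mu_i=\mu(B_i)$. Write $i\sim j$ if $B_i\cap B_j\neq\emptyset$. Choose a partition of unity $\chi_i\ge0$ with $\chi_i=0$ off $B_i$ and $|\nabla\chi_i|\le C/\varepsilon$.

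For $\phi\in\mathcal H$, let $\phi_i$ be its volume average on $B_i$, and let $\bar\phi=\sum_i\phi_i\chi_i$. The Poincaré inequality on $B_i^*=B(x_i,6\varepsilon)$, together with (5), gives
$$\int_{B_i^*}(\phi-\phi_j)^2d\mu\le C\varepsilon^2\int_{B_i^*}|\nabla\phi|^2d\mu\qquad(j\sim i).$$
The balls $B_i^*$ have bounded overlap. Also $\bar\phi-\phi=\sum_j(\phi_j-\phi)\chi_j$ and $\nabla\bar\phi=\sum_j(\phi_j-\phi)\nabla\chi_j$. Hence
$$\|\phi-\bar\phi\|^2+\varepsilon^2\|\nabla\bar\phi\|^2+\sum_{i\sim j}\mu_i(\phi_i-\phi_j)^2\le C\varepsilon^2\|\nabla\phi\|^2\le C\varepsilon\,\mathcal E(\phi). \tag{9}$$

**Proposition 7.** For $u$ in the $L^2$-domain of $L$ and $\phi\in\mathcal H$, we have $\langle-Lu,u\rangle=\mathcal E(u)$ and
$$|\langle Lu,\phi\rangle|\le K\,\mathcal E(u)^{1/2}\mathcal E(\phi)^{1/2},\qquad K=C\varepsilon^{-d}\geq1.$$

*Proof.* We first bound $\xi$. For Lipschitz $\psi$, test (4) with $\psi^2/\rho$, and use $\frac\varepsilon2\nabla\log\rho=a^{-1}(b-\xi)$. This gives
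$$\int\psi^2\,\xi\cdot a^{-1}\xi\,dx=\int\psi^2\,\xi\cdot a^{-1}b\,dx-\varepsilon\int\psi\,\xi\cdot\nabla\psi\,dx .$$
By Cauchy–Schwarz, $\int\psi^2|\xi|^2dx\le C\int(\psi^2+\varepsilon^2|\nabla\psi|^2)\,dx$. Take $\psi=\chi_i\phi$, multiply by $\rho(x_i)$, and sum over $i$. By (5) and $\sum_i\chi_i^2\ge1/C$,
$$\|\phi\,\xi\|\le C(\|\phi\|+\varepsilon\|\nabla\phi\|). \tag{10}$$
By density this holds for all $\phi\in\mathcal H$.

Thus $\mathcal A(u,\phi)=\int\phi\,\xi\cdot\nabla u\,d\mu$ is continuous on $\mathcal H\times\mathcal H$. It is antisymmetric, by (4) applied to products of Lipschitz functions. Testing $-Lu$ with $\rho\phi$ gives, first for Lipschitz $\phi$ and then by density,
$$\langle-Lu,\phi\rangle=\mathcal E(u,\phi)-\mathcal A(u,\phi).$$
It remains to bound $\mathcal A$. By antisymmetry,
$$\mathcal A(u,\phi)=\mathcal A(u,\phi-\bar\phi)-\mathcal A(\bar\phi,u-\bar u)+\mathcal A(\bar u,\bar\phi).$$
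By (9) and (10), each of the first two terms has absolute value at most $C\varepsilon\|\nabla u\|\|\nabla\phi\|\le C\mathcal E(u)^{1/2}\mathcal E(\phi)^{1/2}$.

For the third term put $J_{ij}=\mathcal A(\chi_j,\chi_i)$. This matrix is antisymmetric, has zero row sums, and vanishes unless $i\sim j$. By (10), $|J_{ij}|\le C\mu_i/\varepsilon$. Its positive and negative parts are balanced flows, because
$$\sum_jJ_{ij}^\pm=\sum_jJ_{ij}^\mp=\sum_jJ_{ji}^\pm .$$
Now $\mathcal A(\bar u,\bar\phi)=\sum_{i,j}J_{ij}\phi_i(u_j-u_i)$. Applying Lemma 6 to $J^+$ and $J^-$, and then (9), bounds its absolute value by $CN\mathcal E(u)^{1/2}\mathcal E(\phi)^{1/2}$. ∎

*Proof of Theorem 1.* Let $u_t=\int_0^tP_sh\,ds$ and $\mathcal V(t)=t\,v_t(g)$. Then $u_t$ is in the domain of $L$, and $\partial_tu_t=Lu_t+h$. Stationarity and Proposition 7 give
$$\mathcal V(t)=2\int_0^t\langle h,u_s\rangle\,ds=\|u_t\|^2+2\int_0^t\mathcal E(u_s)\,ds. \tag{11}$$

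Let $\mathcal V^*=\max_{t\le T}\mathcal V(t)$. By (11), $\int_0^T\mathcal E_T(u_s)\,ds\le\frac32\mathcal V^*$. Hence
$$\mathcal V^*\le2\int_0^T\big(q_T\,\mathcal E_T(u_s)\big)^{1/2}ds\le(6Tq_T\mathcal V^*)^{1/2},$$
which proves the upper bound.

For the lower bound, pair the identity $Th=u_T-\int_0^TLu_t\,dt$ with $\phi$. Proposition 7, Cauchy–Schwarz and (11) give
$$T|\langle h,\phi\rangle|\le\|u_T\|\|\phi\|+K\big(T\mathcal E(\phi)\big)^{1/2}\Big(\int_0^T\mathcal E(u_t)\,dt\Big)^{1/2}\le K\big(T\,\mathcal V(T)\,\mathcal E_T(\phi)\big)^{1/2}.$$
Thus $q_T\le K^2v_T(g)$. ∎

## 4. Proof of Theorem 2

By Theorem 1 we may replace $v_T(g)$ by $q_T$. The next lemma is a path argument in the style of Holley, Kusuoka and Stroock [HKS].

**Lemma 8.** Uniformly in $x,y\in M$ and $\phi\in\mathcal H$,
$$|\bar\phi(x)-\bar\phi(y)|^2\lesssim e^{H(x,y)/\varepsilon}\mathcal E(\phi),\qquad \bar\phi(x)^2\lesssim e^{U(x)/\varepsilon}\|\phi\|^2.$$

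*Proof.* Join $x$ to $y$ by a path on which $U\le H(x,y)+\varepsilon$. The balls $B_i$ meeting this path form a connected graph under $\sim$, with at most $N$ vertices. Each has $\mu_i\gtrsim e^{-H(x,y)/\varepsilon}$. By (9), any two of the corresponding averages satisfy $(\phi_i-\phi_j)^2\lesssim e^{H(x,y)/\varepsilon}\mathcal E(\phi)$. Both $\bar\phi(x)$ and $\bar\phi(y)$ are convex combinations of these averages.

The second bound follows from $\phi_i^2\le C\|\phi\|^2/\mu_i$. ∎

**Step 1: $\Sigma_T\lesssim q_T+\|h\|^2$.** For a well $(G,s)$ put $\phi=1_G\min\{1,(s-U)/\varepsilon\}$. This function is $C/\varepsilon$-Lipschitz. Both $\nabla\phi$ and $\phi-1_G$ vanish off $\{U\ge s-\varepsilon\}$, a set of measure $\lesssim e^{-s/\varepsilon}$. Therefore, uniformly over wells,
$$\mu(h1_G)^2\le2q_T\,\mathcal E_T(\phi)+2\|h\|^2\|\phi-1_G\|^2\lesssim(q_T+\|h\|^2)\big(e^{-s/\varepsilon}+\mu(G)/T\big).$$

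**Step 2: $q_T\lesssim\Sigma_T$.** We expand an arbitrary test function in indicators of wells.

Let $n_*$ be the least integer with $n_*\varepsilon>\max U$. Call a well $(G,s)$ *marked* if $s\in\{\varepsilon,2\varepsilon,\dots,n_*\varepsilon\}$ and $u_G\le s-\varepsilon$. Choose a minimizer $z_G$ of $U$ in each such $G$. A marked well contains $B(z_G,\varepsilon/C)$, and wells of the same level are disjoint. So there are at most $C\varepsilon^{-d-1}$ marked wells.

The top marked well is $(M,n_*\varepsilon)$. Every other marked well $(G,s)$ lies in a marked well $(G',s+\varepsilon)$. Given $\phi\in\mathcal H$, put $\gamma_{G,s}=\bar\phi(z_G)-\bar\phi(z_{G'})$. We have $H(z_G,z_{G'})<s+\varepsilon$, $u_{G'}\le u_G$, and $\mu(G)\lesssim e^{-u_G/\varepsilon}$. Lemma 8 therefore gives
$$\gamma_{G,s}^2\big(e^{-s/\varepsilon}+\mu(G)/T\big)\lesssim\mathcal E_T(\phi). \tag{12}$$

For $x\in M$, let $G(x)$ be the marked well of lowest level containing $x$. Its level is at most $U(x)+2\varepsilon$. By (9) and Lemma 8, the function $\zeta(x)=\phi(x)-\bar\phi(z_{G(x)})$ satisfies $\|\zeta\|^2\lesssim\mathcal E(\phi)$. Telescoping gives
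$$\phi=\bar\phi(z_M)+\zeta+\sum\gamma_{G,s}1_G,$$
where the sum runs over the marked wells below the top one.

Pair this identity with $h$, which has mean zero. There are polynomially many terms, so (12) yields $\langle h,\phi\rangle^2\lesssim\Sigma_T\,\mathcal E_T(\phi)$. Steps 1 and 2 prove the first assertion of Theorem 2.

**Step 3: observables of the form (1).** Put
$$F=\min(f_A,\alpha),\qquad S=\sup_M h^2\rho .$$
The function $F$ is lower semicontinuous. For every compact $A$ we have $m\lesssim e^{-\alpha/\varepsilon}$, so
$$|h|\lesssim e^{-F/\varepsilon},\qquad \|h\|^2\lesssim S. \tag{13}$$
If $A$ is regular, Laplace's principle gives $m\approx e^{-\alpha/\varepsilon}$. The following lemma completes the proof of Theorem 2.

**Lemma 9.** Let $A$ be regular, and let $\Pi$ be the interior of $\{f_A=\alpha\}$. Uniformly in $T\geq1$,
$$q_T\gtrsim\sup_{x\notin\Pi}e^{-(2F+U)(x)/\varepsilon}\qquad\text{and}\qquad q_T\gtrsim S.$$

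*Proof.* Suppose that $h$ has constant sign on a fixed ball $B$. Testing with a fixed nonnegative bump function supported in $B$ gives
$$q_T\gtrsim\big(\inf_Bh^2\big)\,e^{-(2\sup_BU-\inf_BU)/\varepsilon}. \tag{14}$$

Let $\Omega$ be the open set $(M\setminus A)\cup\{x\in A^\circ:f(x)\ne\alpha\}$. Near any $y\in\Omega$ the function $F$ is continuous, and one of $g,m$ exceeds the other by an exponential factor. So $h$ has constant sign there, and $|h|\approx e^{-F/\varepsilon}$. Applying (14) to arbitrarily small balls gives $q_T\gtrsim e^{-(2F+U)(y)/\varepsilon}$.

We claim that $\inf_\Omega(2F+U)\le(2F+U)(x)$ for every $x\notin\Pi$. If $F(x)<\alpha$, approximate $x$ by interior points of $A$. If $F(x)=\alpha$, it suffices to show $x\in\overline\Omega$, since $F\le\alpha$ everywhere. An open neighbourhood of $x$ missing $\Omega$ would lie in $A^\circ\cap\{f=\alpha\}$, contrary to $x\notin\Pi$. This proves the claim and the first bound.

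By (13), the first bound gives $q_T\gtrsim\sup_{M\setminus\Pi}h^2\rho$. On $\Pi$ the function $h$ is constant. Applying (14) to balls in $\Pi$ on which $U$ is arbitrarily close to $\inf_\Pi U$ gives $q_T\gtrsim\sup_\Pi h^2\rho$. ∎

## 5. Proof of Theorem 3

Formula (8) says that $R_c=\min_M(2F+2U-H_c)$.

**(a)** We claim that
$$|\bar\phi(x)-\bar\phi(o)|^2\lesssim e^{H_c(x)/\varepsilon}\mathcal E_T(\phi). \tag{15}$$
If $H_c(x)=H(x)$, this follows from Lemma 8. Otherwise $H_c(x)=H(x,y)\vee(U(y)+c)$ for some $y$. In that case bound the difference by $|\bar\phi(x)-\bar\phi(y)|+|\bar\phi(y)|+|\bar\phi(o)|$, and use Lemma 8 with $\|\phi\|^2\le e^{c/\varepsilon}\mathcal E_T(\phi)$.

Since $H_c\ge U$, (13) gives $S\lesssim e^{-R_c/\varepsilon}$. Write $\langle h,\phi\rangle=\langle h,\phi-\bar\phi\rangle+\langle h,\bar\phi-\bar\phi(o)\rangle$. By (9), (13) and (15),
$$|\langle h,\phi\rangle|\lesssim\Big(\|h\|+\int e^{-(F+U-H_c/2)/\varepsilon}dx\Big)\mathcal E_T(\phi)^{1/2}.$$
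Hence
$$S+q_T\lesssim e^{-R_c/\varepsilon}, \tag{16}$$
and (a) follows from Theorem 1.

**(b)** Let $x$ minimize $2F+2U-H_c$.

Suppose first that $H_c(x)=U(x)$. If $x\in\Pi$, comparison with the value at $o$ gives $2\alpha+U(x)=R_c\le2F(o)\le2\alpha$. Then $U(x)=0$, contrary to (N1). So $x\notin\Pi$, and Lemma 9 with Theorem 1 gives $v_T(g)\gtrsim e^{-R_c/\varepsilon}$.

Otherwise $x$ lies in a lake $(G,s)$ with $s=H_c(x)$. Since $G$ is open and $A$ is regular, Laplace's principle gives
$$\mu(g1_G)\approx e^{-\alpha_G/\varepsilon},\qquad m\,\mu(G)\approx e^{-(\alpha+u_G)/\varepsilon}.$$
By (N2) these two orders differ. Therefore
$$|\mu(h1_G)|\approx e^{-\min(\alpha_G,\,\alpha+u_G)/\varepsilon}\ge e^{-(F+U)(x)/\varepsilon}.$$
Also $\mu(G)/T\lesssim e^{-s/\varepsilon}$, because $s\le u_G+c$. Theorem 2 now gives $v_T(g)\gtrsim e^{-R_c/\varepsilon}$.

**(c)** There are countably many lakes. By Baire's theorem, it suffices to show that each condition $\alpha_G\ne\alpha+u_G$ is open and dense in $C(M)$, and likewise the condition $f_A(o)\neq\alpha$, which implies (N1). Openness is clear.

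Suppose $\alpha_G=\alpha+u_G$. Since $o\notin G$, we have $u_G>0$. So a minimizer of $f+U$ on $A$ has a neighbourhood disjoint from $A\cap G$. Lowering $f$ slightly there decreases $\alpha$ and leaves $\alpha_G$ unchanged.

Suppose $f_A(o)=\alpha$. For any $\eta>0$, regularity provides $y\in A\setminus\{o\}$ with $(f+U)(y)<\alpha+\eta$. Lowering $f$ by $\eta$ near $y$ decreases $\alpha$ and leaves $f(o)$ unchanged. ∎

## 6. Proof of Theorem 4

**Lemma 10.** For bounded measurable $\psi\ge0$,
$$P_t\psi(x)\le\frac{C\varepsilon^{-d}}{\rho(x)}\,\mu(\psi)\quad(t\ge\varepsilon),\qquad P_t\psi(x)\le\frac{C\varepsilon^{-d}}{\rho(x)}\,\sup_M(\psi\rho)\quad(t>0).$$

*Proof.* For $t\ge\varepsilon$, (6) and invariance give $P_t\psi(x)\le C\mu(\psi)/\mu(B(x,\varepsilon/2))$. With (5), this is the first bound.

If $\psi$ vanishes on $B(x,\varepsilon)$, then $P_t\psi$, extended by zero to negative times, is a weak solution on $\mathbb R\times B(x,\varepsilon)$. So the first bound then holds for all $t>0$. For general $\psi$, apply this to the part of $\psi$ outside $B(x,\varepsilon)$. By (5), the part inside is at most $C\sup(\psi\rho)/\rho(x)$. ∎

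**Mixing.** By (9) and Lemma 8, $\|\phi-\bar\phi(o)\|^2\lesssim e^{w/\varepsilon}\mathcal E(\phi)$. Since $\langle-Lu,u\rangle=\mathcal E(u)$, the semigroup contracts mean-zero functions in $L^2(\mu)$ at a rate $\lambda\gtrsim e^{-w/\varepsilon}$.

By Lemma 10, $P_\varepsilon$ maps $L^1(\mu)$ to bounded functions with norm at most $e^{C/\varepsilon}$. Fix $c'\in(w,c-r)$ and put $t_0=e^{c'/\varepsilon}$. Writing $P_t=P_\varepsilon P_{t-2\varepsilon}P_\varepsilon$, we get
$$\sup_M|P_t\psi-\mu(\psi)|\le\theta\,\mu(|\psi|)\quad(t\ge t_0),\qquad \theta=e^{C/\varepsilon-\lambda(t_0-2\varepsilon)}. \tag{17}$$
Here $\varepsilon\log\theta\to-\infty$.

**(a)** Write $Y[s,t]=\int_s^th(X_\tau)\,d\tau$, and put $Y=Y[0,T]$ and $Z=Y[t_0,T+t_0]$. By (17), the law of $X_{t_0}$ lies between $(1-\theta)\mu$ and $(1+\theta)\mu$. Since $\operatorname{Var}Z=\inf_kE(Z-k)^2$, the Markov property gives
$$\operatorname{Var}_\nu Z=(1+O(\theta))\,Tv_T(g).$$

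Next, $Y-Z=Y[0,\varepsilon]+Y[\varepsilon,t_0]-Y[T,T+t_0]$. The second bound of Lemma 10 gives $E_\nu Y[0,\varepsilon]^2\lesssim e^{r/\varepsilon}S$. By the first bound, the laws of $X_\varepsilon$ and $X_T$ are $\lesssim e^{r/\varepsilon}\mu$. By Theorem 1, $E_\mu Y[0,t]^2\le6tq_t\le6t_0q_T$ for $t\le t_0$. Therefore
$$T^{-1}E_\nu(Y-Z)^2\lesssim e^{-(c-c'-r)/\varepsilon}(S+q_T).$$

For any compact $A$, these estimates and (16) give $v_T^\nu(g)\lesssim e^{-R/\varepsilon}$. For regular $A$, Lemma 9 and Theorem 1 give $S+q_T\lesssim v_T(g)$. Then $E_\nu(Y-Z)^2=o(Tv_T(g))$. The triangle inequality for standard deviations yields $v_T^\nu(g)=(1+o(1))\,v_T(g)$.

**(b)** We have $F+U\ge\alpha$. So Lemma 10 and (13) give $E_\nu|h(X_t)|\lesssim e^{(r-\alpha)/\varepsilon}$ for all $t>0$. Use this for $t\le t_0$, and use (17) afterwards:
$$T^{-1}|E_\nu Y|\lesssim e^{-(\alpha+c-c'-r)/\varepsilon}+\theta m .$$
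Let $c'\downarrow w$. ∎

## 7. Proof of Corollary 5

Here $o=O_1$, and $U_j>0$ for $j\ne1$. Along any path from $O_i$, the value of $U$ is at most $U_i$ plus the action of the path. Hence
$$H(O_i,x)\le t_i(x):=U_i+V(O_i,x),\qquad U=\min_it_i. \tag{18}$$

The next lemma relates graph costs to path heights. Its discrete part belongs to the theory of chains with rare transitions [Ca]; we include a proof.

**Lemma 11.** For $j\neq1$, $U(O_j)=U_j$ and $H(O_j)=U_j+D_j$.

*Proof.* Consider the chain on $\{1,\dots,l\}$ with rates $Q_{ik}=e^{-\beta V_{ik}}$ for $i\neq k$. Let $\beta\to\infty$, and write $\asymp$ for equality up to constant factors.

By the matrix-tree theorem, the minor of $-Q$ obtained by deleting the indices in $I$ is the sum, over $I$-graphs, of the products of their rates. The invariant law $\pi$ is proportional to these sums for singletons. So $\pi_i\asymp e^{-\beta U_i}$. Stationarity gives $\pi_iQ_{ij}\le l\pi_j$. Hence $U_j\le U_i+V_{ij}$, and $U(O_j)=U_j$.

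Let $\psi_1=0$, and let $-Q\psi=1_{\{j\}}$ off the state $1$. By Cramer's rule, $\psi_j\asymp e^{\beta D_j}$. Put $\mathcal D(\phi)=\frac12\sum_{i\ne k}\pi_iQ_{ik}(\phi_i-\phi_k)^2$. If $\phi_1=0$, then $\langle\phi,-Q\psi\rangle_\pi=\pi_j\phi_j$. In particular $\mathcal D(\psi)=\pi_j\psi_j$.

If also $\phi_j=1$, Lemma 6 gives $\pi_j^2\le4l^2\,\mathcal D(\psi)\mathcal D(\phi)$. Together with the choice $\phi=\psi/\psi_j$, this shows that
$$\min\{\mathcal D(\phi):\phi_1=0,\ \phi_j=1\}\asymp\pi_j/\psi_j\asymp e^{-\beta(U_j+D_j)}.$$

Give the edge $\{i,k\}$ the weight $\min(U_i+V_{ik},\,U_k+V_{ki})$. Let $\hat H$ be the least number such that $1$ and $j$ are joined by edges of weight at most $\hat H$. The minimum above is also $\asymp e^{-\beta\hat H}$. Indeed, $\phi$ must change by at least $1/l$ across some edge of an optimal simple path. For the reverse bound, take $\phi=0$ on the states joined to $1$ by edges of weight less than $\hat H$, and $\phi=1$ elsewhere. Thus $\hat H=U_j+D_j$.

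By (18), $H(O_j)\le\hat H$. Conversely, take a path from $O_1$ to $O_j$ on which $U\le s$. It is covered by the closed sets $\Gamma_i=\{t_i\le s\}$, with $O_1\in\Gamma_1$ and $O_j\in\Gamma_j$. By connectedness, there is a sequence of these sets from $\Gamma_1$ to $\Gamma_j$ in which consecutive sets intersect.

Let $x\in\Gamma_i\cap\Gamma_{i'}$. The trajectory of $b$ from $x$ accumulates at some $O_k$, so $V(x,O_k)=0$. Then $U_i+V_{ik}\le s$ and $U_{i'}+V_{i'k}\le s$. So $i$ and $i'$ are joined by edges of weight at most $s$. Hence $\hat H\le s$. ∎

Given $x$, choose $j$ with $t_j(x)=U(x)$. By (18),
$$H(x)\le H(O_j)\vee U(x). \tag{19}$$
So $H(x)-U(x)\le H(O_j)-U_j$. By Lemma 11, the two definitions of $w$ agree.

We next show that
$$2U(x)-H(x)=\min\Big\{U(x),\ \min_{j\ne1}\,[2t_j(x)-H(O_j)]\Big\}. \tag{20}$$
The inequality $\ge$ follows from (19) and $H(O_1)=0$. For $\le$, note first that $2U-H\le U$. Then fix any $j\neq1$.

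- If $H(O_j)\le t_j(x)$, then $2t_j(x)-H(O_j)\ge U(x)$.
- If $H(O_j)>t_j(x)$, then $H(O_j)\le H(x)\vee t_j(x)$ forces $H(O_j)\le H(x)$. So $2t_j(x)-H(O_j)\ge2U(x)-H(x)$.

This proves (20).

By Lemma 11, $2t_j(x)-H(O_j)=2V(O_j,x)+U_j-D_j$. So (20) gives
$$\min_A(2f+2U-H)=R',\qquad\min_M(2U-H)=-w'.$$
This is the formula for $R$.

If $R''\ge R'$, then $2\alpha-w'\ge2\alpha-w\ge R'$, and so $R=R'$. Suppose instead that $R''<R'$. If $w>0$, then $w'<w$, so $2\alpha-w'>R''$. If $w=0$, then $2\alpha-w'=2\alpha\ge R'>R''$. In both cases $R>R''$.

The assertions about the conjecture now follow from Theorem 4(a), with $\nu=\lambda^\varepsilon$ and $\delta$ small. ∎

## 8. Examples

In the first three examples, $M$ is a circle, $U$ is a smooth Morse function with minimum zero, and $dX_t=-\frac12U'(X_t)\,dt+\sqrt\varepsilon\,dB_t$. Then $\rho\propto e^{-U/\varepsilon}$. We take $f=0$ and $c>w$.

**A counterexample to the conjecture.** Let the critical values of $U$ be $0,4,2,6,1,9$ in cyclic order. Let $A$ be a small closed arc around the minimum of height $2$. This is [DW, Example 5.2], closed up into a circle.

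There are two lakes, with $(u_G,s,\alpha_G)=(2,4,2)$ and $(1,6,\infty)$. Since $\alpha=2$ and $o\notin A$, the pair is nonresonant. By (8), the true rate is
$$R=\min\{4-4,\ 4+(2-6)\}=0.$$
The conjectured rate is $2\alpha-w=-1$.

**The gap can be arbitrarily large.** Let $U$ have one minimum and one maximum, the latter of height $h_1$. Let $A$ be a closed arc with $0<\alpha<h_1$. There are no lakes, and the true rate is $\alpha$. The bound (2) is $2\alpha-h_1-\eta$.

**At resonance a rate need not exist.** Let the critical values be $0,4,1,4$, so that $w=3$. Let $G_0,G_1$ be the wells of level $4$, with $u_{G_i}=i$. Put $\tau_k=1/k!$ for $k\geq1$, and
$$E_i=\{0\}\cup\bigcup_{k\equiv i\ (\mathrm{mod}\ 2)}[\tau_{k+1},\tau_k],\qquad I_i=\varepsilon^{-1}\int_{E_i}e^{-t/\varepsilon}dt\qquad(i=0,1).$$
Let $A_i$ be the set of points on one monotone side of $G_i$ where $U\in i+1+E_i$. The set $A=A_0\cup A_1$ is regular. Condition (N1) holds, while (N2) fails. Put
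$$\Delta=\mu(h1_{G_1})=-\mu(h1_{G_0})=\mu(A_1)\mu(G_0)-\mu(A_0)\mu(G_1).$$

Every well other than $M$ has level $s\le4$ and differs from some $G_i$ by a subset of $\{U\ge s\}$. So $\mu(h1_G)^2\lesssim\Delta^2+\|h\|^2e^{-s/\varepsilon}$. Also $\|h\|^2\approx e^{-1/\varepsilon}$ and $\mu(G_1)/T\lesssim e^{-4/\varepsilon}$. Theorem 2 gives
$$v_T(g)\approx e^{-1/\varepsilon}+\Delta^2e^{4/\varepsilon}.$$

Up to constant factors, $\mu(A_i)$ equals $\sqrt\varepsilon\,e^{-(i+1)/\varepsilon}I_i$ and $\mu(G_i)$ equals $e^{-i/\varepsilon}$. At $\varepsilon_k=\sqrt{\tau_k\tau_{k+1}}$, the integral $I_i$ with $i\equiv k$ is $1-o(1)$, and the other is $o(1)$. So along $\varepsilon_k$ we have $|\Delta|\approx e^{-2/\varepsilon}$, and the sign of $\Delta$ eventually alternates. By continuity, $\Delta$ vanishes along another sequence tending to zero. Therefore
$$\liminf_{\varepsilon\to0}-\varepsilon\log v_T(g)=0,\qquad\limsup_{\varepsilon\to0}-\varepsilon\log v_T(g)=1.$$

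**The threshold $w$ is sharp for the stationary process.** In the general setting, let $c<w$ and choose $x$ with $H(x)-U(x)=w$. Take $f=0$, and let $A$ be a small closed ball around $x$. Since $H_c\le U+c$,
$$R_c\ge\alpha-c>U(x)-w\ge R.$$
By Theorem 3(a), the rate at this time scale is not $R$.
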